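\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\wot}{\mathbin{\widehat\otimes}}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}

\begin{document}

\title[Closed forms and Koszulity of cohomology]
{The algebra of closed forms is Koszul\\ exactly when the cohomology is}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We prove that the algebra of closed differential forms on a smooth
manifold, a Stein manifold, or a smooth affine variety is Koszul if and
only if the de~Rham cohomology algebra is Koszul.
 There are versions with logarithmic singularities and with completed
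tensor products.
 We also show that the map from closed forms to cohomology is surjective
on $\Tor$ if and only if the de~Rham algebra is quasi-formal, and in that
case find all the bidegrees in which closed forms have syzygies.
\end{abstract}

\maketitle

\section*{Introduction}

 This paper is about the closed differential forms on a manifold, viewed
as a graded algebra $Z$ under the exterior product.
 This infinite-dimensional algebra maps onto the de~Rham cohomology
algebra~$H$.
 Our aim is to compare the syzygies of $Z$ and $H$, and in particular to
decide when $Z$ is Koszul.

 In connection with the local description of mixed Hodge--Tate sheaves,
Positselski~\cite{Pdisk} proved that $Z$ is Koszul for a disk, with
logarithmic singularities allowed along coordinate hyperplanes.
 He did so for both the ordinary and the completed tensor products.
 We know of no later extension of this theorem.
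 Its proof uses an auxiliary Koszul algebra mapping to $Z$, over which
both $H$ and the algebra $\Om$ of all forms are Koszul modules.
 For the disk, such an algebra is at hand because $H$ is represented by
a subalgebra of closed forms.
 This feature is lost already for a closed surface of genus $\ge2$.
 Indeed, at a point where $a_1\wedge b_1\ne0$, the relations
$a_2\wedge a_1=a_2\wedge b_1=0$ force $a_2=0$, which is incompatible with
$a_2\wedge b_2=a_1\wedge b_1$.

 We show that, nevertheless, \emph{$Z$ is Koszul if and only if $H$ is
Koszul}, on any connected smooth manifold, Stein manifold, or smooth
affine variety in characteristic zero.
 No formality or finite type assumption is needed.
 When logarithmic singularities along a normal crossing divisor are
allowed, exactly one more condition appears: the closed $1$-forms have
to generate all the logarithmic $1$-forms over the ring of functions.
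 If Koszulity of $H$ fails, then that of $Z$ first fails in the same
internal degree, and the off-diagonal $\Tor$ spaces of the two algebras
agree in that degree.
 These results are proved in Section~\ref{criterion}, where we also show
that the smoothness assumption cannot be dropped.
 The topological version is the subject of Section~\ref{topological}.

 In Section~\ref{beyond} we go past the first failure of Koszulity.
 The map $\Tor^Z(k,k)\to\Tor^H(k,k)$ turns out to be surjective precisely
when $\Om$ is quasi-formal in the sense of~\cite{Pqf}.
 For such $\Om$, for instance on a compact K\"ahler manifold, we determine
all the bidegrees in which $\Tor^Z(k,k)$ is nonzero.
 Without quasi-formality we obtain only an upper bound for this set of
bidegrees.

 The idea of the proof is to use $Z$ itself as the auxiliary algebra,
and to break the resulting circle by induction in the internal degree.
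 The syzygies of the $Z$-module $\Om$ are bounded by those of the algebra
$Z$ in the same degree, while the de~Rham differential turns them into
the syzygies of the $Z$-module $H$ in the next degree.
 The first step adapts Herzog's theorem on algebra retracts~\cite{Her}.
 The second one uses a segment of the complex of modules
from~\cite[Section~1]{Pdisk}.
 Our changes of rings follow \cite[Section~5 of Chapter~2]{PP},
\cite[Section~6]{Pbogom}, and G.~Levin's theory of large
homomorphisms~\cite{Lev}.
 We prove the variants that we need.

\section{Module Koszulity over Closed Forms}  \label{modules}

 Let $k$ be a field, $O$ a commutative $k$-algebra, and $P$ a finitely
generated projective $O$-module of constant rank $u\ge1$.
 Let $\Om=\La_OP$ be the exterior algebra, and let $d$ be any $k$-linear
odd derivation of $\Om$ of degree~$1$ with $d^2=0$.
 Denote by $Z^n$ and $H^n$ the cocycles and the cohomology of degree~$n$,
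and set
$$
 Z=k\oplus Z^1\oplus Z^2\oplus\dotsb,\qquad
 H=k\oplus H^1\oplus H^2\oplus\dotsb.
$$
 When $H^0=k$, these are the whole algebra of closed forms and the whole
cohomology algebra.

 For a graded algebra $A=k\oplus A_+$ with $A_+$ in positive degrees,
and a nonnegatively graded left $A$-module $M$, we use the bar-complex
$B(A,M)=\bigoplus_iA_+^{\ot i}\ot M$ with the differential
\begin{multline*}
 \partial([a_1|\dotsb|a_i]m)=
 \sum_{t=1}^{i-1}(-1)^{e_t}[a_1|\dotsb|a_ta_{t+1}|\dotsb|a_i]m\\
 -(-1)^{e_{i-1}}[a_1|\dotsb|a_{i-1}]a_im,
\end{multline*}
where $e_t=\sum_{l\le t}(\deg a_l-1)$.
 Put $B(A)=B(A,k)$.
 The homology of $B(A,M)$ is $\Tor^A_{ij}(k,M)$, where $i$ is the
homological and $j$ the internal degree.
 The sign rule refers to the parity of $j-i$.

 The component $B(A,M)_j$ of internal degree $j$ lies in the homological
degrees $0\le i\le j$.
 We call a complex of internal degree $j$ \emph{pure} if its homology
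is concentrated in the homological degree~$j$.
 Thus $A$ is Koszul when all the complexes $B(A)_j$ are pure.
 We write
$$
 T(M)=\Tor^Z(k,M),\qquad T=T(k).
$$
 The projection $\Om\to O$ induces a map $\rho\colon T(\Om)\to T(O)=T\ot O$.

\begin{lem}
 Assume that $Z^1$ generates the $O$-module~$P$.
 Then there is an isomorphism of bigraded $O$-modules
$$\textstyle
 T\ot O\simeq\bigoplus_{m\ge0}\Gamma_m\ot_OT(\Om),
$$
where $\Gamma_m$ is the $m$-th divided power of $P$, placed in
the bidegree $(m,m)$.
 It identifies $\rho$ with the inclusion of the summand $m=0$.
 In particular, $\rho$ is injective.
\end{lem}

\begin{proof}
 As $P$ is projective, the surjection $Z^1\ot O\to P$ has an $O$-linear
section.
 It extends to a morphism of graded $O$-algebras
$\sigma\colon\Om\to Z\ot O$, which is a section of the multiplication map.
 The de~Rham differential plays no further role in this proof.

 Since $Z$ and $\Om$ are supercommutative, the shuffle product makes
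$D=B(Z,\Om)$ a supercommutative DG-algebra.
 It contains $\Om$ as its part of homological degree~$0$.
 Let
$$\textstyle
 Y=\bigoplus_i(\Om^{>0})^{\ot_Oi}\ot_O\Om
$$
be the bar-resolution of the $\Om$-module $O$ relative to $O$, and put
$\overline Y=Y\ot_\Om O$.
 By the Koszul resolution for exterior algebras, the homology of
$\overline Y$ is $\Gamma=\bigoplus_m\Gamma_m$.
 In each internal degree, $Y$ and $\overline Y$ are finite complexes of
finitely generated projective $O$-modules with projective homology.
 So they are $O$-linearly homotopy equivalent to $O$ and $\Gamma$,
respectively.

 Applying $\sigma$ to each letter of $[\omega_1|\dotsb|\omega_i]\omega$
and moving the coefficients from $O$ into the last factor, we get
an $\Om$-linear morphism of complexes $\sigma_*\colon Y\to D$.
 It is the identity in the homological degree~$0$.

 We compute the homology of $Y\ot_\Om D$ in two ways.
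 First, this complex is isomorphic to $D\ot_\Om Y=B(Z,Y)$, the total
bar-complex with coefficients in the complex of $Z$-modules~$Y$.
 So it maps quasi-isomorphically onto $B(Z,O)=B(Z)\ot O$.

 Second, consider the morphism of complexes
$Y\ot_\Om D\to\overline Y\ot_OD$ obtained by composing
the deconcatenation $Y\to\overline Y\ot_OY$, the map $\sigma_*$, and
the multiplication in~$D$.
 Explicitly,
$$
 [\omega_1|\dotsb|\omega_i]\ot x\longmapsto\sum_{t=0}^i\,
 [\omega_1|\dotsb|\omega_t]\ot
 \sigma_*([\omega_{t+1}|\dotsb|\omega_i])\,x.
$$
 The two complexes have the same underlying graded module, and this map
is the identity plus terms that decrease~$i$.
 Hence it is an isomorphism, and the homology is $\Gamma\ot_OT(\Om)$.

 The subcomplex $D\subset Y\ot_\Om D$ given by $i=0$ accounts for
the summand $m=0$.
 Its map to $B(Z,O)$ is the one induced by $\Om\to O$.
\end{proof}

\begin{thm}
 Assume that $Z^1$ generates the $O$-module $P$, and that $B(Z)_j$ is pure
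for all $j<n$.
 Then $B(Z,\Om)_j$ is pure for $j<n$, and $B(Z,H)_j$ is pure for $j\le n$.
\end{thm}

\begin{proof}
 The first assertion follows from Lemma.
 Let $\widetilde Z=\ker d$ and $E=d\Om$.
 There are exact sequences of $Z$-modules
\begin{gather}
 0\rarrow Z\rarrow\widetilde Z\rarrow H^0/k\rarrow0, \label{one}\\
 0\rarrow\widetilde Z\rarrow\Om\overset d\rarrow E\rarrow0, \label{two}\\
 0\rarrow E\rarrow Z\rarrow H\rarrow0, \label{three}
\end{gather}
where $d$ raises the degree by~$1$ and is $Z$-linear up to the usual sign.
 Recall that $T(Z)=k$ lies in the bidegree $(0,0)$.
 By~\eqref{one}, the complex $B(Z,\widetilde Z)_j$ is quasi-isomorphic to
$B(Z)_j\ot(H^0/k)$ for $j>0$, so it is pure for $j<n$.
 From~\eqref{two} we get exact sequences
$$
 T_{ij}(\Om)\rarrow T_{i,j+1}(E)\rarrow T_{i-1,j}(\widetilde Z),
$$
whose outer terms vanish for $i<j<n$.
 Finally, \eqref{three} gives $T_{0,j+1}(H)=0$ and
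$T_{i+1,j+1}(H)\simeq T_{i,j+1}(E)$ for all $i,j\ge0$.
\end{proof}

\section{The Koszulity Criterion}  \label{criterion}

 Let $\varphi\colon T\to\Tor^H(k,k)$ be the map induced by $Z\to H$.
 We use the same letter for the morphism $B(Z)\to B(H)$.

\begin{thm}
 \textup{(a)} The algebra $Z$ is Koszul if and only if $Z^1$ generates
the $O$-module $P$ and the algebra $H$ is Koszul.

 \textup{(b)} Assume that $Z^1$ generates $P$, and that one of the algebras
$Z$, $H$ has no off-diagonal $\Tor$ in the internal degrees less than~$n$.
 Then the same holds for the other one, and the map
$$
 \varphi\colon\Tor^Z_{in}(k,k)\rarrow\Tor^H_{in}(k,k)
$$
is bijective for $i<n$ and surjective for $i=n$.
\end{thm}

\begin{proof}
 To prove~(b), we may assume by induction in $n$ that both $B(Z)_j$ and
$B(H)_j$ are pure for $j<n$.
 Regard $K=B(Z,H)$ as a complex of right $H$-modules, and form its
bar-complex over $H$,
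$$
 W=K\ot B(H)=B(Z)\ot H\ot B(H).
$$
 This is also the bar-complex of $Z$ with coefficients in
the bar-resolution $H\ot B(H)$ of~$k$.
 Hence the projection $W\to B(Z)$ is a quasi-isomorphism.
 It has a section, the morphism of complexes
\begin{equation} \label{section}
 \textstyle c\longmapsto\sum c'\ot1\ot\varphi(c''),
\end{equation}
where $\Delta c=\sum c'\ot c''$ is the deconcatenation.
 The composition of this section with the other projection $W\to B(H)$
is~$\varphi$.

 The subspaces $K_{\ge m}\ot B(H)$, defined by the internal grading of $K$,
are subcomplexes of~$W$.
 In the internal degree $n$, the successive quotients are the tensor
products of complexes
\begin{equation} \label{quotients}
 K_m\ot B(H)_{n-m},\qquad 0\le m\le n.
\end{equation}
 For $m\ge1$ the second factor is pure by assumption, and the first one is
pure by Theorem from Section~\ref{modules}.
 So the kernel of the surjection $W_n\to B(H)_n$ is pure, and
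the long exact sequence of homology proves~(b).

 To deduce~(a), it remains to check that $Z^1$ generates $P$ whenever $Z$
is Koszul.
 In this case $\Om^u=Z^u$ is spanned by the products
$a_1\wedge\dotsb\wedge a_u$ with $a_t\in Z^1$.
 The contraction of such a product with $v_2,\dotsc,v_u\in\Hom_O(P,O)$ is
an $O$-linear combination of the $a_t$, whose coefficients are, up to sign,
the maximal minors of the matrix $(v_l(a_t))$.
 On the other hand, the contractions of elements of $\Om^u$ with $u-1$
covectors span $P$, as one sees in a local basis.
\end{proof}

 Let $X$ be a connected smooth real manifold (Hausdorff and second
countable), a connected Stein manifold, or a connected smooth affine
variety over a field of characteristic zero, with $\dim X\ge1$.
 In the last two cases, let $L\subset X$ be a normal crossing divisor,
possibly empty; in the first case, put $L=\varnothing$.
 Take for $\Om$ the algebra of smooth, holomorphic, or algebraic forms
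on $X$ with logarithmic singularities along~$L$.
 Call $L$ \emph{principal} if it is a union of finitely many (possibly
zero) smooth divisors, each defined by a global equation $f_s=0$.

\begin{cor}
 If $L$ is principal, and in particular if it is empty, then the algebra
of closed forms $Z$ is Koszul if and only if the algebra
$H^*(X\setminus L)$ is Koszul.
 For an arbitrary $L$, the algebra $Z$ is Koszul if and only if
$H^*(X\setminus L)$ is Koszul and the closed logarithmic $1$-forms generate
all the logarithmic $1$-forms over the ring of functions.
\end{cor}

\begin{proof}
 In each of the three categories, the functor of global sections is a tensor
equivalence between vector bundles and finitely generated projective modules
(the Serre--Swan theorem; see~\cite{For} for the Stein case).
 So $\Om=\La_OP$, as required.
 The cohomology of $\Om$ is the de~Rham cohomology of $X\setminus L$
\cite[Section~II.3]{Del}.
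 If $L$ is principal and $g_1,\dotsc,g_r$ are the coordinates of a closed
embedding of $X$ into an affine space, then the closed forms $dg_t$ and
$df_s/f_s$ span every fiber of the logarithmic cotangent bundle.
 Hence they generate~$P$.
\end{proof}

 For a disk with coordinate hyperplanes $H$ is an exterior algebra, so
Theorem contains the Koszulity of $Z$ in all the categories considered
in~\cite{Pdisk}.
 By Corollary, the closed forms on a closed orientable surface form
a Koszul algebra exactly when the genus is positive.
 On the complement of a complex hyperplane arrangement they do so exactly
when the Orlik--Solomon algebra is Koszul.
 This includes the supersolvable arrangements~\cite{SY} and
the nonsupersolvable examples of~\cite{LLM}.

 The generation condition is not automatic.
 Let $X$ be the complement to the diagonal in $\mathbb P^1\times\mathbb P^1$,
and let $L$ be a fiber of the projection $X\to\mathbb P^1$.
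 Then $X\setminus L\simeq\mathbb A^2$, so $H=k$.
 Every closed logarithmic $1$-form is therefore exact, hence regular
along~$L$.
 Such forms do not generate $P$, and $Z$ is not Koszul.

 Nor can smoothness be dropped.
 Consider the K\"ahler forms on the cone $q=x^2+y^2+z^2=0$ in
characteristic zero.
 Contraction with the Euler field preserves the ideal $(q,dq)$, so this
ideal is acyclic and $H=k$.
 Grade $Z$ additionally by the degree of the coefficients.
 The part of degree~$0$ is $\La=\La(dx,dy,dz)$.
 The part of degree~$1$ is $M=M'/\La\,dq$, where $M'$ is the module of
closed forms with linear coefficients on~$\mathbb A^3$.
 By~\cite[Theorem in Section~1]{Pdisk}, the space $\Tor^\La_i(k,M')$ lies in
the internal degree $i+1$.
 The annihilator of $dq$ in $\La$ is $\La^3$, so
$\Tor^\La_{1,4}(k,\La\,dq)\ne0$, and consequently
$\Tor^\La_{2,4}(k,M)\ne0$.
 The part of $B(Z)$ of total coefficient degree~$1$ is the bar-complex of
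the $\La$-bimodule $M$, shifted by~$1$.
 It computes $\Tor^{\La\ot\La}(k,M)$, which has $\Tor^\La(k,M)$ as
a direct summand, because the action factors through the retraction
$\La\ot\La\to\La$.
 Thus $\Tor^Z_{3,4}(k,k)\ne0$.

\section{Topological Koszulity}  \label{topological}

 Suppose now that the components of $\Om$ are all nuclear Fr\'echet spaces
over $\mathbb R$ or $\mathbb C$, or all linearly compact vector spaces
over~$k$.
 Denote the completed tensor product by~$\wot$.
 We assume that the multiplication extends to continuous maps
$\Om^i\wot\Om^j\to\Om^{i+j}$, and that $d$ is continuous with closed image.
 The image is automatically closed in the linearly compact case, and also
when the cohomology is finite-dimensional.

 Both classes of spaces are stable under closed subspaces, quotients by
them, and~$\wot$, and the open mapping theorem holds in both.
 Moreover, a sequence of continuous maps that is exact as a sequence of
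vector spaces remains exact after applying ${-}\wot V$ for any $V$ in
the same class.
 For nuclear Fr\'echet spaces, see~\cite{Gro} and~\cite[Appendix~1]{EP}.
 For linearly compact spaces, these facts follow by duality with discrete
ones.

 Using $\wot$ in place of $\ot$, we obtain the completed bar-complexes
$\widehat B(A,M)$.
 Their homology is always taken in the algebraic sense, without closing
the images.
 We say that $A=Z$ or $H$ is \emph{topologically Koszul} if all
the complexes
$$
 \widehat B(A)_{n_1}\wot\dotsb\wot\widehat B(A)_{n_m}
$$
are pure.
 This is Koszulity, in the sense of~\cite[Section~2]{Pdisk}, of
the quasi-algebra with the components $A^{n_1}\wot\dotsb\wot A^{n_m}$.

\begin{lem}
 The completed tensor product of two pure complexes, concentrated in
the homological degrees $0\le i\le a$ and $0\le i\le b$ and having internal
degrees $a$ and $b$, is pure.
\end{lem}

\begin{proof}
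 The homology $V$ of the first complex is the kernel of its top
differential, hence a closed subspace of its top term.
 The cone of the inclusion of $V$ into the complex is exact, and it stays
exact after tensoring with any finite complex.
 So we may replace the first complex by $V$, and then likewise replace
the second one by its homology.
\end{proof}

 In particular, it suffices to test topological Koszulity for $m=1$.

\begin{thm}
 The algebra $Z$ is topologically Koszul if and only if the map
$Z^1\wot O\to P$ is surjective and $H$ is topologically Koszul.
 When this map is surjective, the conclusion of part~\textup{(b)} of Theorem
from Section~\textup{\ref{criterion}} holds for the homology of
the completed bar-complexes.
\end{thm}

\begin{proof}
 We go through the proofs of Sections~\ref{modules} and~\ref{criterion}.
 Any finitely generated projective $O$-module $Q$ is topologized as
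a direct summand of some $O^r$.
 For $Q=\Om^n$ this is the given topology, by the open mapping theorem.
 All $O$-linear maps from $Q$ to topological $O$-modules are continuous,
and $(V\wot O)\ot_OQ=V\wot Q$.

 If $Z^1\wot O\to P$ is surjective, choose a section of it and extend it
to $\sigma\colon\Om\to Z\wot O$.
 The components of $Y$ and $\overline Y$ are modules of the above kind.
 Hence $\sigma_*$ and the homotopy equivalences $Y\simeq O$ and
$\overline Y\simeq\Gamma$ are continuous.
 The shuffle product extends to $\widehat B(Z,\Om)$, and its identities
persist because the decomposable tensors span a dense subspace.
 So the proof of Lemma from Section~\ref{modules} applies.
 It shows that the homology of $\widehat B(Z,\Om)_j$ is a direct summand of
that of $\widehat B(Z)_j\wot O$.

 The sequences \eqref{one}--\eqref{three} consist of spaces of our class,
because $E$ is closed.
 So they induce short exact sequences of completed bar-complexes.
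 The standard contracting homotopy of the bar-resolution is continuous,
and purity is preserved by ${-}\wot O$ and ${-}\wot(H^0/k)$.
 This proves the completed version of Theorem from Section~\ref{modules}.

 The completed complex $W$, its projections, the section~\eqref{section},
and the filtration are given by the same formulas as before.
 The projection $W\to\widehat B(Z)$ is a quasi-isomorphism by exactness
of~$\wot$.
 The completed quotients~\eqref{quotients} with $m\ge1$ are pure by Lemma.
 This proves part~(b), and with it the equivalence when
$Z^1\wot O\to P$ is surjective.

 Finally, let $Z$ be topologically Koszul.
 Then $\bigoplus_{0<a<n}Z^a\wot Z^{n-a}\to Z^n$ is surjective for $n\ge2$.
 By induction and exactness of $\wot$, so is the map
$(Z^1)^{\wot u}\to Z^u=\Om^u$.
 For fixed $v_2,\dotsc,v_u$, the expansion in minors defines a continuous
map $(Z^1)^{\wot u}\to Z^1\wot O$ that lifts the contraction $\Om^u\to P$.
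 So the image of $Z^1\wot O$ contains all the contractions, and equals~$P$.
\end{proof}

 Let $X$ be a smooth real or a Stein manifold, and let $L$ be as in
Section~\ref{criterion}.
 By the kernel theorem~\cite{Gro}, the space
$\Om^{n_1}\wot\dotsb\wot\Om^{n_m}$ consists of the forms on $X^m$ of
multidegree $(n_1,\dotsc,n_m)$ with logarithmic singularities along
the preimages of~$L$.
 By exactness of $\wot$, its subspace $Z^{n_1}\wot\dotsb\wot Z^{n_m}$
consists of the forms killed by the differential along each factor, that
is, of the closed ones.

\begin{cor}
 Let $L$ be principal, for instance empty.
 Then the quasi-algebra of closed logarithmic forms on the powers of $X$
is Koszul if and only if the homology coalgebra $H_*(X\setminus L)$
is Koszul.
 When the Betti numbers of $X\setminus L$ are finite, this is equivalent
to Koszulity of $H^*(X\setminus L)$, and to that of~$Z$.
\end{cor}

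\begin{proof}
 The period map $Z^n\to\Hom_k(H_n(X\setminus L),k)$ is a continuous
surjection onto a product of at most countably many lines, and its kernel
is $d\Om^{n-1}$.
 So $d$ has closed image, and $H^n$ is topologically the dual space of
$H_n(X\setminus L)$.
 Therefore $\widehat B(H)$ is the dual of the cobar-complex of
the homology coalgebra, and Theorem applies.
\end{proof}

 The remaining topological cases of~\cite{Pdisk}, the formal disk and
the real disk with logarithmic singularities, follow directly from
Theorem, as $H$ is then a finite-dimensional exterior algebra.

\section{Quasi-Formality and Off-Diagonal Syzygies}  \label{beyond}

 We return to the ordinary tensor products.
 In this section we assume that $Z^1$ generates $P$, that $H^0=k$, and that
an augmentation $\eps\colon O\to k$ is given, such as the evaluation at
a point.
 Extend $\eps$ by zero to $\Om^{>0}$.

 Let $B(\Om)=\bigoplus_i(\ker\eps)^{\ot i}$ be the bar-construction of
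the augmented DG-algebra~$\Om$.
 Its differential is $\partial+d'$, where
$$\textstyle
 d'[\omega_1|\dotsb|\omega_i]=
 -\sum_t(-1)^{e_{t-1}}[\omega_1|\dotsb|d\omega_t|\dotsb|\omega_i].
$$
 The increasing filtration by $i$ defines the Eilenberg--Moore spectral
sequence, with $E_2=\Tor^H(k,k)$.
 Following~\cite{Pqf}, we call $\Om$ \emph{quasi-formal} if this spectral
sequence degenerates at~$E_2$.
 Formal DG-algebras are quasi-formal.

 The space $T$ is a coalgebra under deconcatenation, and each $T(M)$ is
a left $T$-comodule.
 An element $x\in T$ is \emph{primitive} if $\Delta x=1\ot x+x\ot1$.
 The projection $H\to k$ and the inclusion $Z\to\Om$ induce maps
$$
 \iota\colon T(H)\rarrow T,\qquad \psi\colon T\rarrow H^*(B(\Om)).
$$
 The following is a degreewise form of a theorem of
Levin~\cite[Theorem~1.1]{Lev}.

\begin{lem}
 Suppose that $\iota$ is injective in the internal degrees $\le n$.
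 Then in these degrees $T\simeq T(H)\ot\Tor^H(k,k)$, the map $\varphi$ is
surjective, and every primitive element of\/ $\ker\varphi$ lies in
the image of~$\iota$.
\end{lem}

\begin{proof}
 All the assertions below refer to the internal degrees $\le n$.
 Choose a bigraded linear map $p\colon T\to T(H)$ with $p\iota=1$, and lift
it to a morphism of complexes $B(Z)\to T(H)$.
 The composition $K\to B(Z)\to T(H)$ is a quasi-isomorphism of complexes
of right $H$-modules, with $H_+$ acting by zero on the target.
 By the filtration~\eqref{quotients}, it induces a quasi-isomorphism
$W\to T(H)\ot B(H)$.
 Composing with~\eqref{section}, we see that
$$
 \Phi=(p\ot\varphi)\Delta\colon T\rarrow T(H)\ot\Tor^H(k,k)
$$
is bijective.
 Its component in $1\ot\Tor^H(k,k)$ is $\varphi$, so $\varphi$ is
surjective.

 For a cycle $y\in K$, the cycle $y\ot1\in W$ projects to a representative
of $\iota(y)$ in $B(Z)$.
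 Hence $\Phi\iota(y)=y\ot1$.
 If $x$ is primitive and $\varphi(x)=0$, then
$\Phi(x)=p(x)\ot1=\Phi\iota p(x)$, and so $x=\iota p(x)$.
\end{proof}

\begin{thm}
 The following conditions are equivalent:
\begin{enumerate}
\item[(a)] the DG-algebra $\Om$ is quasi-formal;
\item[(b)] the map $\varphi\colon\Tor^Z(k,k)\to\Tor^H(k,k)$ is surjective;
\item[(c)] the map $\iota\colon\Tor^Z(k,H)\to\Tor^Z(k,k)$ is injective.
\end{enumerate}
 When they hold, $\Tor^Z(k,k)\simeq\Tor^Z(k,H)\ot\Tor^H(k,k)$ as bigraded
vector spaces.
\end{thm}

\begin{proof}
 Lemma gives the implication (c)$\,\Rightarrow\,$(b) and the last assertion.
 Under~(b), every element of $E_2$ is represented by a cycle of $B(Z)$,
which is a cocycle of $B(\Om)$.
 So (b) implies~(a).
 It remains to deduce (c) from~(a).

 For $c=[z_1|\dotsb|z_i]$ and $\omega\in\Om$, put
$\theta(c\ot\omega)=[z_1|\dotsb|z_i|d\omega]$.
 This is a morphism of complexes $B(Z,\Om)\to B(Z)$ of bidegree $(1,1)$.
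 It factors through $\delta=\theta\ot1\colon B(Z,\Om)\to B(Z,H)$, so that
$\theta=\iota\delta$ on homology.
 Up to sign, $\delta$ induces the map $T(\Om)\to T(E)$
from~\eqref{two}, followed by the inverse of the connecting isomorphism
of~\eqref{three}.
 As $\widetilde Z=Z$, we conclude that $\delta$ is an isomorphism
\begin{equation} \label{shift}
 T(\Om)/k\ \simeq\ T(H)_{>0}
\end{equation}
of bidegree $(1,1)$ onto the part of positive internal degree.

 We need two identities for $g\in T(\Om)$:
\begin{gather}
 \Delta\theta(g)=(1\ot\theta)\Delta g+\theta(g)\ot1, \label{coproduct}\\
 \psi\theta(g)=-\psi\bigl((1\ot\eps)\rho(g)\bigr)
 \quad\text{if $g$ has positive internal degree}. \label{parts}
\end{gather}
 The first one holds on the level of chains.
 For the second one, define $h\colon B(Z,\Om)\to B(\Om)$ by
$h(c\ot\omega)=(-1)^{e_i}[z_1|\dotsb|z_i|\omega-\eps(\omega)]$.
 The term $d'h(c\ot\omega)$ equals $-\theta(c\ot\omega)$.
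 In $(\partial h+h\partial)(c\ot\omega)$, the terms in which two letters
$z_t$, $z_{t+1}$ are multiplied cancel.
 For $i\ge1$, what remains is
$$
 [z_1|\dotsb|z_i(\omega-\eps(\omega))]-[z_1|\dotsb|z_i\omega]
 =-\eps(\omega)c.
$$
 For $i=0$ and $\omega\in\Om^{>0}$, nothing remains and $\eps(\omega)=0$.
 Thus $(\partial+d')h+h\partial=-\theta-1\ot\eps$ in the positive internal
degrees, which proves~\eqref{parts}.

 Assuming~(a), we prove two statements by simultaneous induction in~$n$:
\begin{enumerate}
\item[(I$_n$)] $\iota$ is injective in the internal degrees $\le n$;
\item[(II$_n$)] $\ker\psi$ contains no nonzero bihomogeneous primitive
element whose internal degree is between $2$ and~$n$.
\end{enumerate}
 For $n=1$, the second statement is empty.
 The first one follows from~\eqref{shift}, as $\theta(f)=[df]$ for
$f\in O$.
 Let $n\ge2$, and assume (I$_{n-1}$) and (II$_{n-1}$).

 \emph{We claim that if $g\in T(\Om)$ is bihomogeneous of internal degree
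$n-1$, and $\theta(g)$ is primitive and killed by $\psi$, then $g=0$.}
 Indeed, \eqref{coproduct} gives $(1\ot\theta)(\Delta g-1\ot g)=0$.
 The second tensor factors of $\Delta g-1\ot g$ have internal degrees
$\le n-2$.
 In these degrees $\ker\theta=k$, by~\eqref{shift} and (I$_{n-1}$).
 Hence
$$
 \Delta g=1\ot g+x\ot1
$$
for some bihomogeneous $x\in T$ of internal degree $n-1$.
 The component of $\Delta g$ in $T\ot T_{00}(\Om)=T\ot O$ is $\rho(g)$,
so $\rho(g)=x\ot1$.
 As $\rho$ is a morphism of comodules, applying $1\ot\rho$ to the last
display shows that $x$ is primitive.
 By~\eqref{parts}, we have $\psi(x)=0$.
 If $n\ge3$, then $x=0$ by (II$_{n-1}$).
 If $n=2$ and $x\ne0$, then $x\in T_{11}=Z^1$ and $g$ is the cycle
$[x]\ot1\in B(Z,\Om)$; this is impossible, as $\partial([x]\ot1)=-x$.
 So $\rho(g)=0$ in all cases, and $g=0$ by Lemma from
Section~\ref{modules}.

 The claim applies in particular when $\theta(g)=0$.
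 Together with~\eqref{shift}, this proves (I$_n$).
 Now let $x\in\ker\psi$ be bihomogeneous and primitive of internal
degree~$n$.
 A cycle representing $x$ is a coboundary in $B(\Om)$, so the permanent
cycle $\varphi(x)\in E_2$ vanishes in~$E_\infty$.
 By~(a), we have $\varphi(x)=0$.
 By (I$_n$), Lemma, and~\eqref{shift}, we can write $x=\theta(g)$ with $g$
bihomogeneous of internal degree $n-1$.
 The claim gives $g=0$, so $x=0$.
 This proves (II$_n$).
\end{proof}

 Let $S$ and $\Sigma$ be the sets of bidegrees $(i,j)$ in which
$\Tor^Z(k,k)$ and $\Tor^H(k,k)$, respectively, are nonzero.
 Put $e=(1,1)$.

\begin{cor}
 Assume that $O\ne k$.
 Then
$$
 S\subset\{\,s_1+\dotsb+s_r+me\mid r\ge1,\ s_t\in\Sigma,\ m\ge r-1\,\},
$$
and equality holds if\/ $\Om$ is quasi-formal.
\end{cor}

\begin{proof}
 Let $S(M)$ be the set of bidegrees in which $T(M)\ne0$, and let
$\N=\{0,1,\dotsc\}$.
 Each $\Gamma_m$ is projective of positive constant rank, so Lemma from
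Section~\ref{modules} gives $S=S(\Om)+\N e$.
 By~\eqref{shift}, we have $S(H)=\{0\}\cup(e+S(\Om))$.
 The filtration~\eqref{quotients} shows that $S\subset\Sigma+S(H)$, and by
Theorem this is an equality in the quasi-formal case.
 Adding $\N e$, we obtain
$$
 S\subset(\Sigma+\N e)\cup(\Sigma+e+S),
$$
again with equality in the quasi-formal case.
 Both assertions follow by induction in the internal degree.
\end{proof}

 In particular, the equality holds for the smooth forms on any compact
K\"ahler manifold, such manifolds being formal~\cite{DGMS}.
 For the sphere of dimension $n\ge2$, one has $\Sigma=\{(a,an)\mid a\ge0\}$.
 So for its algebra of closed forms, $\Tor^Z_{ij}(k,k)\ne0$ if and only if
$j=i+a(n-1)$ for some integer $0\le a\le i$.

\end{document}
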